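\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Dhat}{\widehat{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Shifted convolution values and $p$-adic modular forms]{A short proof of a $p$-adic modularity theorem for shifted convolution Dirichlet series}
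\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mertens, and Ono studied the symmetrized shifted convolution values of a newform whose level is divisible by the square of a prime $p$. They expressed the generating function of these values through $p$-adic modular forms and a quasimodular form. We give a short proof of their theorem, including its refinement for forms with complex multiplication. A twist by the principal character modulo $p$ replaces their Poincar\'e series and Kloosterman sums, linear algebra replaces the algebraicity theorems for mock modular forms, and Bol's identity gives the approximating modular forms in closed form.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f=\sum_{n\geq1}a(n)q^n\in S_k(\Gamma_0(N))$ be a normalized newform of even weight $k\geq 2$, where $q:=e^{2\pi i\tau}$ and $\tau=x+iy\in\HH$. Its coefficients generate a number field $K\subset\R$. Dirichlet series formed from the products $a(n+h)a(n)$ go back to Selberg \cite{Selberg}. Following work of Hoffstein and Hulse \cite{HH}, Mertens and Ono \cite{MO} considered, for $h\geq 1$, the {\it symmetrized shifted convolution series}
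\begin{equation}\label{Dhat}
\Dhat(f,f,h;s):=\sum_{n=1}^\infty a(n+h)a(n)\left(\frac1{n^s}-\frac1{(n+h)^s}\right)
\end{equation}
and the generating function
\[
\LL(f,f;\tau):=\sum_{h=1}^\infty \Dhat(f,f,h;k-1)q^h.
\]
The series \eqref{Dhat} converges absolutely for $s>k-1$, and we take its value at $k-1$ to be the limit from the right.\footnote{We prove in Section~\ref{values} that this limit exists. It is the value given by analytic continuation and, by Abel's theorem, the value given by conditional summation.} Mertens and Ono showed that $\LL(f,f;\tau)$ differs from a mixed mock modular form by an element of
\[
\widetilde M_2^!(\Gamma_0(N)):=\C E_2\oplus M_2^!(\Gamma_0(N)).
\]
Here $M_w^!$ denotes the weight $w$ modular forms that are allowed poles at the cusps.

Bringmann, Mertens, and Ono \cite{BMO} then found a $p$-adic structure in this mixed mock modular form. Two definitions are needed to state their result. The {\it Eichler integral} of $g=\sum b(n)q^n\in M_k^!(\Gamma_0(N))$ is
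\[
\calE_g:=\sum_{n\neq0}b(n)n^{1-k}q^n.
\]
Fix any embedding of $K$ in $\overline{\Q}_p$. We call a series in $K((q))$ a {\it weakly holomorphic $p$-adic modular form of weight $\kappa$} if it is the $p$-adic limit, uniformly in the coefficients, of forms in $M^!_{\kappa_t}(\Gamma_0(N))\cap K((q))$ whose weights $\kappa_t$ tend to $\kappa$ in $\Z_p\times\Z/(p-1)\Z$. In particular, the level and the coefficient field stay fixed.

\begin{theorem}[\cite{BMO}, Theorem 1.1]\label{main}
Suppose that $p$ is prime and $p^2\mid N$. Then
\[
\LL(f,f;\tau)=\delta_1f(\tau)\calL_f(\tau)+\delta_2f(\tau)\calE_f(\tau)+\calQ_f(\tau),
\]
where $\delta_1,\delta_2\in\C$, $\calQ_f\in\widetilde M_2^!(\Gamma_0(N))$, and $\calL_f\in K((q))$ is a weakly holomorphic $p$-adic modular form of weight $2-k$. One can take $\delta_2=0$ when $f$ has complex multiplication.
\end{theorem}

\begin{remark}
Our proof treats all primes and all even weights alike, including $p=2,3$ and $k=2$. It also recovers the supplement in \cite{BMO} that $\calE_f$ is a cuspidal $p$-adic modular form of weight $2-k$.
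\end{remark}

The proof in \cite{BMO} starts from the Mertens--Ono identity and establishes three properties of the mock modular form in it. We obtain each of them more directly.
\begin{enumerate}
\item {\it Vanishing of the coefficients with index divisible by $p$.} This is deduced in \cite{BMO} from Petersson's formula, the expansions of Maass--Poincar\'e series, and a lemma on Kloosterman sums. We simply delete these coefficients. When $p^2\mid N$, this changes neither the level nor the shadow (Lemma~\ref{twist}).
\item {\it Algebraicity.} Here \cite{BMO} quotes the existence of ``good'' harmonic Maass forms, a theorem of Guerzhoy, Kent, and Ono \cite{GKO}, and a theorem of Bruinier, Ono, and Rhoades \cite{BOR} for CM forms. We prove what is needed by splitting one $q$-expansion into components over $K$ (Proposition~\ref{rational}).
\item {\it $p$-adic modularity.} Here \cite{BMO} iterates Serre's theorem on $q\frac{d}{dq}$, which rests on the $p$-adic modularity of $E_2$. We write down the approximating forms in a single formula (Lemma~\ref{padic}).
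\end{enumerate}

Several ideas in our proof come from earlier work. Proposition~\ref{rational} is a version of \cite[Theorem 1.1]{GKO} and \cite[Theorem 1.3]{BOR}; see also \cite{Candelori, ELS} for the coefficient field in the CM case. Lemma~\ref{split} and the twist used for CM forms are taken from arguments in \cite{BOR}. Hecke operators on weakly holomorphic forms modulo derivatives were studied by Guerzhoy \cite{Guerzhoy} and in \cite{BGKO}. The closest argument to our step (2) is that of Candelori \cite{Candelori} and Candelori and Castella \cite[Theorem 4.1]{CC}, who use the rational structure of de Rham cohomology. Ours is an elementary form of that idea, which needs neither cohomology nor the Galois action at the other cusps used in \cite{BOR}. The approximation of negative powers of $q\frac d{dq}$ by positive ones is due to Serre \cite{Serre}, and it was applied to mock modular forms in \cite{BGK, BMO}.

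Section~\ref{HMF} collects standard facts on harmonic Maass forms, and Section~\ref{tools} carries out the three steps. The Mertens--Ono identity is quoted without proof in \cite{BMO}. So that no part of the work is left to a citation, we derive it in Section~\ref{values} from classical holomorphic projection; a reader who grants it may skip that proof. Theorem~\ref{main} is deduced in Section~\ref{proof}, and Section~\ref{example} contains an example.

\section{Harmonic Maass forms}\label{HMF}

From now on we write $M_w^!(N)$ for $M_w^!(\Gamma_0(N))$, and likewise for the other spaces. The statements of this section hold at every level. For even $w$ and $\gamma=\sm abcd\in\GL_2^+(\R)$, put
\[
(F|_w\gamma)(\tau):=(\det\gamma)^{w/2}(c\tau+d)^{-w}F(\gamma\tau).
\]
The operators $\xi F:=2iy^{2-k}\overline{\partial F/\partial\overline\tau}$ and $D:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$ satisfy
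\begin{equation}\label{Bol}
\xi(F|_{2-k}\gamma)=(\xi F)|_k\gamma,\qquad D^j(F|_{1-j}\gamma)=(D^jF)|_{1+j}\gamma\quad(j\geq1\text{ odd})
\end{equation}
wherever $F$ is smooth. The second formula is {\it Bol's identity}.

Let $H_{2-k}(N)$ be the space of {\it harmonic Maass forms} of weight $2-k$ with cuspidal shadow. These are the functions on $\HH$ which are invariant under $\Gamma_0(N)$ in weight $2-k$ and have an expansion
\[
F=F^++F^-,\qquad F^+=\sum_{n\gg-\infty}c^+(n)q^n,\qquad F^-=\sum_{n\geq1}c^-(n)\Gamma(k-1,4\pi ny)q^{-n},
\]
together with an expansion of the same shape at every cusp. Termwise differentiation gives
\begin{equation}\label{expansions}
\xi F=-(4\pi)^{k-1}\sum_{n\geq1}\overline{c^-(n)}n^{k-1}q^n,\qquad D^{k-1}F=\sum_{n\gg-\infty}c^+(n)n^{k-1}q^n,
\end{equation}
and similarly at the other cusps. Hence $\xi F\in S_k(N)$ and $D^{k-1}F\in M_k^!(N)$. By the {\it polar part} of $F$ at a cusp we mean the terms of negative exponent in its holomorphic part there.

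We use the following basic results of Bruinier and Funke \cite[Theorem 3.7 and Propositions 3.2, 3.5, 3.11]{BF}, in their usual scalar-valued form (compare \cite[\S4]{BOR}).

\begin{proposition}\label{BF}\
\begin{enumerate}
\item The antilinear map $\xi:H_{2-k}(N)\to S_k(N)$ is onto, and its kernel is $M_{2-k}^!(N)$.
\item Any choice of polar parts at the cusps is realized by some $F\in H_{2-k}(N)$.
\item If all polar parts of $F\in H_{2-k}(N)$ vanish, then $\xi F=0$.
\end{enumerate}
\end{proposition}

We call the elements of $D^{k-1}M^!_{2-k}(N)$ {\it exact} of level $N$.

\begin{lemma}\label{split}
Every $g\in M_k^!(N)$ can be written as $g=D^{k-1}F+u$ with $F\in H_{2-k}(N)$ and $u\in M_k(N)$. The forms $\xi F$ and $u$ depend only on $g$. In particular, both vanish if $g$ is exact.
\end{lemma}

\begin{proof}
By Proposition~\ref{BF}(2) and \eqref{expansions}, we can choose $F$ so that $D^{k-1}F$ has the same polar parts as $g$. This proves existence. If $D^{k-1}F+u=0$, then all polar parts of $F$ vanish, and so $\xi F=0$. Thus $F$ is a holomorphic modular form of weight $2-k\leq0$. It is therefore constant, and $u=0$.
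\end{proof}

Spaces of cusp forms on $\Gamma_0(N)$ have bases in $\Z[[q]]$ \cite[Theorem 3.52]{Shimura}. Dividing by powers of the discriminant function $\Delta$, we see that each $M_w^!(N)$ is spanned by forms in $\Z((q))$. A form with coefficients in $K$ is then a $K$-linear combination of such forms, as one sees by applying a $K$-linear projection $\C\to K$ to the coefficients. In particular, it has bounded denominators.

\begin{lemma}\label{descent}
Let $g_1,\dots,g_r\in K((q))$, and let $\omega_1,\dots,\omega_r\in\C$ be linearly independent over $K$. If $\sum\omega_ig_i$ is exact of level $N$, then so is each $g_i$.
\end{lemma}

\begin{proof}
Write $\sum\omega_ig_i$ as a finite sum $\sum c_\nu D^{k-1}W_\nu$ with $c_\nu\in\C$ and $W_\nu\in M^!_{2-k}(N)\cap\Z((q))$. Apply to all coefficients a $K$-linear map $\C\to K$ which sends one $\omega_i$ to $1$ and the others to $0$.
\end{proof}

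\section{Twists, newforms, and Eichler integrals}\label{tools}

\subsection{Twists by real characters}
Let $\chi$ be a real Dirichlet character modulo $m$, not necessarily primitive. For a function $F$ of period $1$, let $F\otimes\chi$ be obtained by multiplying the term in $e^{2\pi inx}$ of its Fourier series by $\chi(n)$. The usual argument for twists of cusp forms gives the following.

\begin{lemma}\label{twist}
If $m^2\mid N$, then twisting by $\chi$ preserves $S_k(N)$ and $H_{2-k}(N)$. For $F\in H_{2-k}(N)$ we have $\xi(F\otimes\chi)=\chi(-1)\,(\xi F)\otimes\chi$.
\end{lemma}

\begin{proof}
Write $\chi(n)=\sum_{v\bmod m}\widehat\chi(v)e^{2\pi ivn/m}$ and $\sigma_v:=\sm1{v/m}01$, so that $F\otimes\chi=\sum_v\widehat\chi(v)F|\sigma_v$. For $\gamma=\sm abcd\in\Gamma_0(N)$ we have
\[
\sigma_v\,\gamma\,\sigma_{vd^2}^{-1}=\begin{pmatrix}a+vc/m& b-vbcd/m-v^2cd^2/m^2\\ c& d-vcd^2/m\end{pmatrix}\in\Gamma_0(N),
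\]
so $F|\sigma_v\gamma=F|\sigma_{vd^2}$. Since $\chi(d^2)=1$, we also have $\widehat\chi(vd^2)=\widehat\chi(v)$. Hence $F\otimes\chi$ is invariant under $\gamma$. Rational matrices preserve the shape of the expansions at the cusps, so the first claim follows. The second is read off from \eqref{expansions}.
\end{proof}

\subsection{An algebraic lift of a newform}
In every weight $w$ we normalize the Hecke operators of level $N$ by
\[
F|T_n:=\sum_{\substack{ad=n,\ a>0\\ (a,N)=1}}\ \sum_{b\bmod d}F|_w\sm ab0d .
\]
This is $n^{1-w/2}$ times the usual operator, so it acts on $q$-series by a formula with rational coefficients. It preserves the spaces above, and by \eqref{Bol} it commutes with $\xi$ and $D^{k-1}$.

We have $f|T_n=\lambda_nf$ for all $n\geq 1$, where $\lambda_n:=n^{1-k/2}a(n)\in K$. Conversely,
\begin{equation}\label{multone}
u\in M_k(N)\ \text{ and }\ u|T_n=\lambda_nu\ \text{ for all }n\geq1\quad\Longrightarrow\quad u\in\C f.
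\end{equation}
Indeed, if $u=\sum u_nq^n$, then comparing coefficients of $q$ gives $u_n=a(n)u_1$. So $u-u_1f$ is a constant of positive weight, and hence zero.

The only property of complex multiplication that we need is that $a(n)=0$ whenever $\chi(n)=-1$, where $\chi$ is the odd quadratic character of the CM field (see \cite[\S5]{BOR}).

\begin{proposition}\label{rational}
There are $F\in H_{2-k}(N)$, $\alpha\in\C^\times$, and $\beta\in\C$ such that $\xi F=\alpha f$ and
\[
g:=D^{k-1}F+\beta f
\]
has coefficients in $K$. If $f$ has complex multiplication, then we can take $\beta=0$.
\end{proposition}

\begin{proof}
Choose any $F_0\in H_{2-k}(N)$ with $\xi F_0=f$. Since $M_k^!(N)$ is spanned by forms with integer coefficients, we can write
\[
D^{k-1}F_0=\omega_1g_1+\dots+\omega_rg_r,\qquad g_i\in M_k^!(N)\cap K((q)),
\]
with the $\omega_i\in\C$ linearly independent over $K$. Write $g_i=D^{k-1}F_i+u_i$ as in Lemma~\ref{split}. The uniqueness in that lemma gives $f=\sum_{i\geq 1}\overline{\omega_i}\,\xi F_i$, so some $\xi F_i$ with $i\geq1$ is nonzero. Fix such an $i$ and drop it from the notation, so that $g=D^{k-1}F+u$.

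As $\lambda_n$ is real, $\xi$ annihilates $F_0|(T_n-\lambda_n)$. Hence $(D^{k-1}F_0)|(T_n-\lambda_n)$ is exact, and by Lemma~\ref{descent} so is
\[
g|(T_n-\lambda_n)=D^{k-1}\big(F|(T_n-\lambda_n)\big)+u|(T_n-\lambda_n).
\]
By Lemma~\ref{split}, every $T_n-\lambda_n$ annihilates both $\xi F$ and $u$. Now \eqref{multone} gives $\xi F=\alpha f$ with $\alpha\neq0$, and $u=\beta f$.

Suppose that $f$ has complex multiplication, with character $\chi$ modulo $m$. We work at level $Nm^2$ and write $G^\flat:=G\otimes\chi^2+G\otimes\chi$. Since $\chi(-1)=-1$ and $f\otimes\chi^2=f\otimes\chi$, Lemma~\ref{twist} shows that $\xi F_0^\flat=\xi F^\flat=0$. Thus $\sum\omega_ig_i^\flat=D^{k-1}F_0^\flat$ is exact, and by Lemma~\ref{descent} so is $g^\flat=D^{k-1}F^\flat+\beta f^\flat$. Lemma~\ref{split} then gives $\beta f^\flat=0$. Since $f^\flat=2q+\cdots$, we conclude that $\beta=0$.
\end{proof}

\subsection{Eichler integrals as $p$-adic limits}
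Let $p$ be any prime, and let $\iota$ be the principal character modulo $p$. Twisting by $\iota$ deletes the terms whose index is divisible by $p$.

\begin{lemma}\label{padic}
If $g=\sum b(n)q^n\in M_k^!(N)$ has coefficients in $K$, then $\calE_g\otimes\iota$ is a weakly holomorphic $p$-adic modular form of weight $2-k$. If $g$ is a cusp form, then the approximating forms can be taken to be cusp forms.
\end{lemma}

\begin{proof}
After scaling, we may assume that the $b(n)$ are algebraic integers. Put $w:=(p-1)p^t$ and $j:=w+1-k$, where $t\geq2$ is large enough that $j\geq t$. By the von Staudt--Clausen theorem, the level one Eisenstein series satisfies
\[
E_w=1-\frac{2w}{B_w}\sum_{n\geq1}\sum_{d\mid n}d^{w-1}q^n\equiv1\pmod{p^t}.
\]
The quotient $g/E_w$ has weight $k-w=1-j$, which is exactly the weight in which Bol's identity applies to $D^j$. Therefore
\begin{equation}\label{approx}
G_t:=E_w^{\,j+1}\,D^j\!\left(\frac{g}{E_w}\right)
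\end{equation}
is invariant under $\Gamma_0(N)$ in weight $(j+1)(w+1)\equiv2-k\pmod w$. By the quotient rule, $G_t$ is a polynomial in $g$, $E_w$, and their derivatives, so it is holomorphic on $\HH$. For $\gamma\in\SL_2(\Z)$, the form $G_t|\gamma$ is given by \eqref{approx} with $g|\gamma$ in place of $g$. Hence $G_t$ is weakly holomorphic, and it is cuspidal if $g$ is.

Finally, modulo $p^t$ we have $n^j\equiv n^{1-k}$ if $p\nmid n$, and $n^j\equiv0$ if $p\mid n$. Thus
\[
G_t\equiv D^jg=\sum_n b(n)n^jq^n\equiv\calE_g\otimes\iota\pmod{p^t}.
\]
Now let $t\to\infty$.
\end{proof}

\section{The generating function and holomorphic projection}\label{values}

Here we prove the case of \cite[Theorem 1.1]{MO} that we need. The method is that of Mertens and Ono. We use the weight $2$ holomorphic projection lemma of Gross and Zagier in its simplest case, that of a function which decays at the cusps \cite[Chapter IV, Proposition 6.2 and the first step of its proof]{GZ}.

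\begin{lemma}\label{GZ}
Let $\Phi=\sum_{h\in\Z}\phi_h(y)q^h$ be smooth and invariant under $\Gamma_0(N)$ in weight $2$. Suppose that $\Phi|_2\gamma=O(1/y)$ as $y\to\infty$ for every $\gamma\in\SL_2(\Z)$. Then the limits
\[
\lim_{s\to0^+}4\pi h\int_0^\infty\phi_h(y)e^{-4\pi hy}(4\pi y)^s\,dy\qquad(h\geq1)
\]
exist and are the Fourier coefficients of a form in $S_2(N)$.
\end{lemma}

\begin{theorem}[Mertens--Ono]\label{MO}
If $F\in H_{2-k}(N)$ satisfies $\xi F=\frac{(4\pi)^{k-1}}{(k-2)!}f$, then
\[
\LL(f,f;\tau)-f(\tau)F^+(\tau)\in\widetilde M_2^!(N).
\]
\end{theorem}

\begin{proof}
The function $E_2^*:=E_2-\frac3{\pi y}$ has weight $2$ on $\SL_2(\Z)$. Choose $c\in\C$ so that the constant terms of $fF-cE_2^*$ at the cusps, weighted by the widths, add up to zero. By Riemann--Roch, any principal parts at the cusps whose residues add up to zero belong to a differential on $X_0(N)$ with no other poles. So there is an $R\in M_2^!(N)$ for which $\Phi:=fF-cE_2^*-R$ is $O(1/y)$ at every cusp. In particular, we can write $fF^+-cE_2-R=\sum_{h\geq1}\mu(h)q^h$.

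Fix $h\geq1$ and put $A(n):=a(n+h)a(n)$. The mean square bound $\sum_{n\leq X}a(n)^2\ll X^k$ \cite[Theorem 5.1]{Iwaniec} shows that $\sum|A(n)|n^{-k-s}<\infty$ for $s>0$. By \eqref{expansions} and the formula $\Gamma(k-1,z)=(k-2)!\,e^{-z}\sum_{j=0}^{k-2}z^j/j!$, the $h$th coefficient of $\Phi$ is
\[
\phi_h(y)=\mu(h)-\sum_{n\geq1}A(n)n^{1-k}e^{-4\pi ny}\sum_{j=0}^{k-2}\frac{(4\pi ny)^j}{j!}.
\]
For $s>0$ we may integrate term by term, by absolute convergence. The expression under the limit in Lemma~\ref{GZ} becomes
\[
\frac{\Gamma(1+s)}{h^{s}}\mu(h)-\sum_{n\geq1}A(n)U_n(s),\qquad\text{where}\quad U_n(s):=h\sum_{j=0}^{k-2}\frac{\Gamma(j+1+s)}{j!}\,\frac{n^{j+1-k}}{(n+h)^{j+1+s}}.
\]
In particular, $\sum A(n)U_n(s)$ has a limit as $s\to0^+$.

We compare $U_n(s)$ with $V_n(s):=n^{1-k-s}-(n+h)^{1-k-s}$. Summing a geometric progression gives $U_n(0)=V_n(0)$. Put
\[
\rho(s):=(k-1+s)\Big/\sum_{j=0}^{k-2}\frac{\Gamma(j+1+s)}{j!},
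\]
so that $\rho(0)=1$. Both $\rho(s)U_n(s)$ and $V_n(s)$ equal $h(k-1+s)n^{-k-s}+O(n^{-k-1})$, uniformly for $0\leq s\leq1$. Dominated convergence therefore gives
\[
\Dhat(f,f,h;k-1+s)-\rho(s)\sum_{n\geq1}A(n)U_n(s)=\sum_{n\geq1}A(n)\big(V_n(s)-\rho(s)U_n(s)\big)\longrightarrow0
\]
as $s\to0^+$. Hence $\Dhat(f,f,h;k-1)$ exists, and the limit in Lemma~\ref{GZ} equals $\mu(h)-\Dhat(f,f,h;k-1)$. That lemma now says that $fF^+-cE_2-R-\LL(f,f;\tau)\in S_2(N)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Take $F$, $\alpha$, $\beta$, and $g$ from Proposition~\ref{rational}, and set
\[
\calL_f:=\calE_g\otimes\iota.
\]
By Lemma~\ref{padic}, this is a weakly holomorphic $p$-adic modular form of weight $2-k$.

We now use the hypothesis $p^2\mid N$. By Atkin and Lehner \cite[Theorem 3]{AL}, it implies that $a(pn)=a(p)a(n)=0$ for all $n$, that is, $f\otimes\iota=f$. By Lemma~\ref{twist}, it also implies that $F\otimes\iota\in H_{2-k}(N)$ and $\xi(F\otimes\iota)=\alpha f$. Comparing the coefficients with index prime to $p$ in $D^{k-1}F=g-\beta f$, we find that
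\[
(F\otimes\iota)^+=\calL_f-\beta\calE_f.
\]
Put $\delta_1:=\frac{(4\pi)^{k-1}}{(k-2)!\,\overline\alpha}$ and $\delta_2:=-\beta\delta_1$. Theorem~\ref{MO}, applied to $\delta_1(F\otimes\iota)$, gives
\[
\calQ_f:=\LL(f,f;\tau)-\delta_1f\calL_f-\delta_2f\calE_f\in\widetilde M_2^!(N).
\]
If $f$ has complex multiplication, then $\beta=0$, and so $\delta_2=0$. \qed

\begin{remark}
Since $\calE_f=\calE_f\otimes\iota$, Lemma~\ref{padic} with $g=f$ proves the claim about $\calE_f$ made after Theorem~\ref{main}.
\end{remark}

\section{Example}\label{example}

We illustrate \eqref{approx} with $p=3$ and the CM form $f=\eta(3\tau)^8\in S_4(9)$. According to \cite[\S6]{BMO}, one can take $\delta_2=0$ and $\calL_f=\calE_g$, where
\[
g=-\left(\frac{\eta(\tau)^3}{\eta(9\tau)^3}+3\right)^2\eta(3\tau)^8=-q^{-1}-2q^2+49q^5-48q^8+\cdots.
\]
For $t=2$ we have $w=18$ and $j=15$. The form $G_2=E_{18}^{16}D^{15}(g/E_{18})$ lies in $M_{304}^!(9)$, and $304\equiv-2\pmod{18}$. Modulo $9$ we obtain
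\[
G_2\equiv q^{-1}+2q^2+5q^5+3q^8+\cdots\equiv q^{-1}-\frac14q^2+\frac{49}{125}q^5-\frac3{32}q^8+\cdots=\calL_f.
\]

\end{document}
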